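\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\begin{frontmatter}

\title{Minimum supports in binary and ternary Hamming graphs: a parity proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_{[i,j]}(n,q)$ be the sum of the eigenspaces of the Hamming graph $H(n,q)$ for the eigenvalues $n(q-1)-qk$, $i\le k\le j$. Valyuzhenich determined the smallest support of a nonzero function in this space for $q=2$ and for $q=3$, $i+j>n$, and deduced the minimum size of a $1$-perfect bitrade in $H(n,3)$. We give a short self-contained proof of these results. Reduction modulo $2$ turns the problem into one about sets that meet certain boxes in an even number of points. The binary case then becomes a special case of the ternary one, and the theorem on uniform functions that the original proof relies on is replaced by a direct count. The argument also gives the minimum distance of every BiD code of length $3^n$.
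\end{abstract}

\begin{keyword}
Hamming graph\sep eigenfunction\sep minimum support\sep 1-perfect bitrade\sep BiD code
\MSC[2020] 05C50\sep 05B30\sep 05E30\sep 94B65
\end{keyword}

\end{frontmatter}

\section{Introduction}

The subject of this paper is a case of a general question in spectral graph theory.
\begin{problem}\label{P1}
Given a graph and one of its eigenvalues, determine how few nonzero values an eigenfunction for this eigenvalue can have.
\end{problem}
The difference of two perfect codes, or of two equitable $2$-partitions with the same parameters, yields an eigenfunction. An answer to Problem~\ref{P1} therefore limits how close two such objects can be. The survey \cite{SV} describes this connection and the known results for Hamming, Johnson, Grassmann, Paley and other graphs.

For the Hamming graph $H(n,q)$ it is natural to allow several eigenvalues at once. Write $U_{[i,j]}(n,q)$ for the sum of the eigenspaces with eigenvalues $n(q-1)-qk$, $i\le k\le j$.
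\begin{problem}\label{P2}
For $0\le i\le j\le n$, determine the smallest size of the support of a nonzero function in $U_{[i,j]}(n,q)$.
\end{problem}
Valyuzhenich and Vorob'ev \cite{VV} settled Problem~\ref{P2} for $q\ge4$ and for $q=3$, $i+j\le n$. The remaining cases are the main result of Valyuzhenich \cite{V}. In terms of $a=i$ and $b=n-j$, the answer for $q\le 3$ is
\begin{equation}\label{answer}
\begin{cases}
2^{\max(a,b)}, & q=2;\\
4^{a}\,3^{b-a}, & q=3,\ a\le b;\\
2^{3b-a}\,3^{a-b}, & q=3,\ b<a\le 2b;\\
2^{a-b}\,3^{b}, & q=3,\ a>2b.
\end{cases}
\end{equation}
The proof in \cite{V} consists of four inductions. For $q=3$ it also rests on two theorems of \cite{VV}, each proved by further inductions: the bound for $i+j\le n$, and a bound for so-called uniform functions.

We prove all of (\ref{answer}) with two short inductions (Lemmas~\ref{outer} and~\ref{middle}) and no outside results. The idea is to work modulo $2$. After this reduction, the nonzero values of a uniform function lie on at least $2^b$ orbits of size at least $2^a$ each (Lemma~\ref{uniform}). This count replaces the theorem on uniform functions. The reduction also makes the whole case $q=2$ a consequence of a ternary inequality.

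Several ingredients come from earlier work. The extremal functions, the notion of uniformity and the averaging over three pairs of slices in Lemma~\ref{middle} are from \cite{VV,V}. Lemma~\ref{slices} is a parity version of the reduction lemma of \cite{VV}, and is close to the recursive definition of Berman codes \cite{NK}. Dash, Nandakishore, Natarajan and Krishnan \cite{DNNK} studied the analogues of $U_{[i,j]}(n,3)$ over $\mathrm{GF}(2)$ under the name of BiD codes. The two inequalities of Lemma~\ref{outer}, and the case analysis by which we prove them, are essentially their Theorems 3.1 and 3.2. Parity versions of bitrades were used by Potapov \cite{P} and by Krotov and Potapov \cite{KP}. What we add is the passage from Problem~\ref{P2} to the parity problem and the orbit count. These also yield the exact minimum distance of BiD codes, which is only bounded in \cite{DNNK,JN}.

The application made in \cite{V} concerns bitrades.
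\begin{problem}\label{P3}
Determine the smallest size of a $1$-perfect bitrade in $H(n,q)$.
\end{problem}
Constructions were given by Vorob'ev and Krotov \cite{VK} and by Mogilnykh and Solov'eva \cite{MS}, and \cite{V} shows that they are optimal for $q=3$. Our proof of this lower bound needs only Lemmas~\ref{mod2}--\ref{outer}.

Section~\ref{Sdef} fixes notation. Section~\ref{Sprel} contains the reduction modulo $2$ and the first induction, and Section~\ref{Sconstr} lists the extremal functions. Problem~\ref{P2} is treated for $q=2$ in Section~\ref{Sbin} and for $q=3$ in Sections~\ref{Smid} and~\ref{Sout}. Section~\ref{Sbit} deals with Problem~\ref{P3} for $q=3$.

\section{Basic definitions}\label{Sdef}

Throughout, $q\in\{2,3\}$ and $\Sigma_q=\{0,\ldots,q-1\}$. The graph $H(n,q)$ has vertex set $\Sigma_q^n$, and its edges join the words at Hamming distance $1$. For $f:\Sigma_q^n\to\mathbb R$, the \emph{support} of $f$ is the set of words where $f\ne0$, and $|f|$ is its size.

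Let $U_k(n,q)$ be the eigenspace for the eigenvalue $n(q-1)-qk$, so that $U_{[i,j]}(n,q)=U_i(n,q)\oplus\dots\oplus U_j(n,q)$. The space $U_k(n,q)$ is spanned by the products
\begin{equation}\label{products}
g_1(x_1)\cdots g_n(x_n)\quad\text{with $k$ factors of zero sum and $n-k$ constant factors.}
\end{equation}
Indeed, the adjacency operator of $H(1,q)$ acts as $-1$ on functions of zero sum and as $q-1$ on constants. So the product (\ref{products}) has eigenvalue $(n-k)(q-1)-k=n(q-1)-qk$, and these products, for all $k$ together, span all functions.

A \emph{box} in $\Sigma_q^n$ is a set $X=X_1\times\dots\times X_n$ with nonempty \emph{sides} $X_r\subseteq\Sigma_q$. It is \emph{odd} for a set $S$ if $|S\cap X|$ is odd. Let $a,b$ be integers, possibly negative. A set $S\subseteq\Sigma_q^n$ has \emph{type $(a,b)$} if every box that is odd for $S$ has
\begin{itemize}
\item at least $a$ sides different from $\Sigma_q$, and
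\item at least $b$ sides of size different from $2$.
\end{itemize}
Types are unaffected by permuting the coordinates or renaming the symbols in a coordinate. We allow $n=0$. In that case there is one word and one box, and the box has no sides.

Given $S\subseteq\Sigma_3^n$ and a coordinate $r$, the \emph{slice} $S_k\subseteq\Sigma_3^{n-1}$ is obtained by taking the words $x\in S$ with $x_r=k$ and deleting that coordinate. Thus $|S|=|S_0|+|S_1|+|S_2|$. We abbreviate symmetric differences as $S_{km}=S_k\triangle S_m$ for $k\ne m$ and $S_{012}=S_0\triangle S_1\triangle S_2$.

A \emph{$1$-perfect bitrade} is a pair $(T_0,T_1)$ of disjoint nonempty vertex sets such that each ball of radius $1$ meets either both sets in exactly one vertex or neither of them. Its \emph{size} is $|T_0|+|T_1|$.

\section{Preliminaries}\label{Sprel}

We first pass from functions to sets.

\begin{lemma}\label{mod2}
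The support of a nonzero function $f\in U_{[i,j]}(n,q)$ contains a nonempty set of type $(i,n-j)$.
\end{lemma}
\begin{proof}
If a box $X$ has fewer than $i$ sides different from $\Sigma_q$, then
\begin{equation}\label{eqsum}
\sum_{x\in X}f(x)=0.
\end{equation}
It suffices to check this for a product (\ref{products}) with $i\le k\le j$. The sum then factorizes, and one of the $k\ge i$ factors of zero sum is summed over all of $\Sigma_q$.

If a box $X$ has fewer than $n-j$ sides of size different from $2$, then
\begin{equation}\label{eqdiff}
\sum_{x\in X}\varepsilon_1(x_1)\cdots\varepsilon_n(x_n)f(x)=0,
\end{equation}
where $\varepsilon_r$ takes the values $1$ and $-1$ on $X_r$ if $|X_r|=2$, and $\varepsilon_r=1$ otherwise. This time one of the $n-k\ge n-j$ constant factors of (\ref{products}) is summed with opposite signs over a side of size $2$.

Regard all equations (\ref{eqsum}) and (\ref{eqdiff}) as a homogeneous linear system in unknowns indexed by the support of $f$. The system has integer coefficients and a nonzero real solution, so it has an integer solution whose entries have greatest common divisor $1$. Let $S\neq\emptyset$ be the set of words at which this solution is odd. Modulo $2$, the equations say that $|S\cap X|$ is even for all the boxes above. Hence $S$ has type $(i,n-j)$.
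\end{proof}

\begin{lemma}\label{slices}
Let $S\subseteq\Sigma_3^n$, $n\ge1$, have type $(a,b)$. In any coordinate, the sets $S_k$, $S_{km}$ and $S_{012}$ have types $(a-1,b-1)$, $(a-1,b)$ and $(a,b-1)$, respectively.
\end{lemma}
\begin{proof}
Take the last coordinate. A box $X$ is odd for $S_k$, $S_{km}$ or $S_{012}$ exactly when $X\times Y$ is odd for $S$, where $Y=\{k\}$, $\{k,m\}$ or $\Sigma_3$, respectively. The side $Y$ counts towards $a$ only in the first two cases, and towards $b$ only in the first and the last.
\end{proof}

The next lemma is due to Dash et al.\ \cite{DNNK}, in the language of codes.

\begin{lemma}\label{outer}
A nonempty set $S\subseteq\Sigma_3^n$ of type $(a,b)$ satisfies
$$|S|\ge 2^a(3/2)^b\qquad\text{and}\qquad |S|\ge(4/3)^a\,3^b.$$
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)$ be $(2,3/2)$ or $(4/3,3)$, and put $M=\alpha^a\beta^b$. We show $|S|\ge M$ by induction on $n$. For $n=0$ the only box is odd, so $a,b\le0$ and $M\le1$.

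Let $n\ge1$ and slice $S$ in any coordinate. By Lemma~\ref{slices} and induction, the sets $S_k$, $S_{km}$ and $S_{012}$, when nonempty, have at least $M/(\alpha\beta)$, $M/\alpha$ and $M/\beta$ elements, respectively. Up to renaming symbols there are four cases.
\begin{enumerate}
\item Only $S_0$ is nonempty. Then $S_0=S_{01}=S_{012}$ has both types $(a-1,b)$ and $(a,b-1)$, and hence type $(a,b)$. By induction, $|S|=|S_0|\ge M$.
\item Only $S_2$ is empty. Then $|S|=|S_{02}|+|S_{12}|\ge 2M/\alpha\ge M$.
\item The three slices are equal. Then $|S|=3|S_{012}|\ge3M/\beta\ge M$.
\item All slices are nonempty and $S_0\ne S_1$. For $(\alpha,\beta)=(2,3/2)$ we have $|S|\ge 3M/(\alpha\beta)=M$. For $(\alpha,\beta)=(4/3,3)$ we have $|S|\ge|S_{01}|+|S_2|\ge\frac34M+\frac14M=M$.\qedhere
\end{enumerate}
\end{proof}

\section{Constructions of functions with small support}\label{Sconstr}

Up to renaming symbols, the functions in this section are those of \cite{VV,V}. Let $\delta_k$ be the indicator function of the symbol $k$. The building blocks are the following.
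$$
\begin{array}{l|c|c}
\text{function}&\text{space}&\text{size of support}\\ \hline
A(x,y)=\delta_0(x)-\delta_0(y)&U_1(2,q)&2(q-1)\\
B(x,y,z)=\frac12(y-x)(z-x)(z-y)&U_2(3,3)&6\\
C(x)=\delta_0(x)-\delta_1(x)&U_1(1,q)&2\\
D(x)=\delta_0(x)&U_{[0,1]}(1,q)&1\\
E(x)=1&U_0(1,q)&q
\end{array}
$$
The memberships follow from (\ref{products}). For $A$, replace $\delta_0$ by $\delta_0-1/q$. For $B$, write $2B$ as the Vandermonde determinant formed from the functions $1$, $t-1$ and $t^2-5/3$, the last two of which have zero sum on $\Sigma_3$. Note that $B(x,y,z)$ is the sign of $(x,y,z)$ if this is a permutation of $(0,1,2)$, and is zero otherwise.

In the products and powers below, different factors depend on disjoint sets of variables. Sizes of supports then multiply, and by (\ref{products}) the indices of the eigenspaces add.

\begin{lemma}\label{constr}
Let $0\le i\le j\le n$, $a=i$ and $b=n-j$. Then $U_{[i,j]}(n,q)$ contains a function with values in $\{0,\pm1\}$ whose support has the size given in {\rm(\ref{answer})}.
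\end{lemma}
\begin{proof}
Choose $g$ according to the table.
$$
\begin{array}{l|l|l}
\text{range}&g&|g|\\ \hline
q=2,\ a\le b&A^aE^{b-a}&2^b\\
q=2,\ a>b&A^bC^{a-b}&2^a\\
q=3,\ a\le b&A^aE^{b-a}&4^a\,3^{b-a}\\
q=3,\ b<a\le2b&A^{2b-a}B^{a-b}&2^{3b-a}\,3^{a-b}\\
q=3,\ a>2b&B^bC^{a-2b}&2^{a-b}\,3^b
\end{array}
$$
In every row $g\in U_a(a+b,q)$. Since $n=a+b+(j-i)$, the function $g\cdot D^{j-i}$ lies in $U_{[i,j]}(n,q)$, and its support has size $|g|$.
\end{proof}

\section{Problem \ref{P2} for $q=2$}\label{Sbin}

The following lemma is the classical bound on the minimum distance of Reed--Muller codes. Here it is the case $b=0$ of Lemma~\ref{outer}.

\begin{lemma}\label{binary}
A nonempty set $S\subseteq\Sigma_2^n$ of type $(a,b)$ has at least $2^{\max(a,b)}$ elements.
\end{lemma}
\begin{proof}
Put $d=\max(a,b)$. For $q=2$ both conditions in the definition of type count the sides of size $1$, so every odd box in $\Sigma_2^n$ has at least $d$ such sides. If a box $X$ in $\Sigma_3^n$ is odd for $S$, then so is the box $X\cap\Sigma_2^n$, and therefore at least $d$ sides of $X$ differ from $\Sigma_3$. Thus $S$ has type $(d,0)$ as a subset of $\Sigma_3^n$, and the first inequality of Lemma~\ref{outer} gives $|S|\ge2^d$.
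\end{proof}

\begin{theorem}[{\cite[Theorems 3 and 4]{V}}]\label{T2}
The minimum of $|f|$ over nonzero $f\in U_{[i,j]}(n,2)$ is $2^{n-j}$ if $i+j\le n$, and $2^i$ if $i+j>n$.
\end{theorem}
\begin{proof}
Lemmas~\ref{mod2} and~\ref{binary} give $|f|\ge2^{\max(i,n-j)}$. By Lemma~\ref{constr} this value is attained.
\end{proof}

\section{Problem \ref{P2} for $q=3$, $i+j>n$ and $\frac i2+j\le n$}\label{Smid}

Following \cite{VV}, call $S\subseteq\Sigma_3^n$ \emph{uniform} if in every coordinate at least two of its three slices coincide.

\begin{lemma}\label{uniform}
A nonempty uniform set $S\subseteq\Sigma_3^n$ of type $(a,b)$ has at least $2^{a+b}$ elements.
\end{lemma}
\begin{proof}
Rename the symbols so that $S$ is invariant under exchanging $1$ and $2$ in any one coordinate. Let $P=S\cap\Sigma_2^n$. Each orbit of these exchanges contains exactly one binary word $x$ and has size $2^{w(x)}$, where $w(x)$ is the number of ones in $x$. Hence $P\ne\emptyset$ and
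$$|S|=\sum_{x\in P}2^{w(x)}.$$

A box in $\Sigma_2^n$ that is odd for $P$ is also odd for $S$. So $P$ has type $(0,b)$ in $\Sigma_2^n$, and $|P|\ge2^b$ by Lemma~\ref{binary}.

It remains to see that $w(x)\ge a$ for every $x\in P$. Let $X$ be the box with $X_r=\{1\}$ if $x_r=1$ and $X_r=\Sigma_3$ if $x_r=0$. Exchanging $1$ and $2$ simultaneously in all coordinates with $x_r=0$ is an involution of $S\cap X$ whose only fixed point is $x$. So $X$ is odd for $S$. It has exactly $w(x)$ sides different from $\Sigma_3$, whence $w(x)\ge a$.
\end{proof}

\begin{remark}
The last step is where the reduction modulo $2$ pays off, since it fails for supports of real functions. The function $(2,-1,-1)\in U_1(1,3)$ is invariant under the exchange and has $a=1$, but it does not vanish at $0$.
\end{remark}

\begin{lemma}\label{middle}
If $a\ge b$, then a nonempty set $S\subseteq\Sigma_3^n$ of type $(a,b)$ satisfies $|S|\ge(3/2)^a(8/3)^b$.
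\end{lemma}
\begin{proof}
Put $M=(3/2)^a(8/3)^b$ and use induction on $a-b$, for all $n$ at once. If $a=b$, then $M=4^a$, and the claim is the second inequality of Lemma~\ref{outer}.

Let $a>b$. If $S$ is uniform, then $|S|\ge2^{a+b}=(4/3)^{a-b}M\ge M$ by Lemma~\ref{uniform}. Otherwise the three slices in some coordinate are distinct. Then $S_{01}$, $S_{02}$ and $S_{12}$ are nonempty, and they have type $(a-1,b)$ by Lemma~\ref{slices}. By induction,
$$2|S|\ge|S_{01}|+|S_{02}|+|S_{12}|\ge3\cdot\tfrac23M=2M.\qedhere$$
\end{proof}

\begin{theorem}[{\cite[Theorem 5]{V}}]\label{Tmid}
Let $i+j>n$ and $\frac i2+j\le n$. The minimum of $|f|$ over nonzero $f\in U_{[i,j]}(n,3)$ is $2^{3(n-j)-i}\cdot3^{i+j-n}$.
\end{theorem}
\begin{proof}
For $a=i$ and $b=n-j$ the hypotheses read $b<a\le2b$. Lemmas~\ref{mod2} and~\ref{middle} give $|f|\ge(3/2)^a(8/3)^b=2^{3b-a}3^{a-b}$. By Lemma~\ref{constr} this value is attained.
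\end{proof}

\section{Problem \ref{P2} for $q=3$ in the remaining ranges}\label{Sout}

\begin{theorem}[{\cite[Theorem 6]{V}, \cite[Theorem 1]{VV}}]\label{Tout}
The minimum of $|f|$ over nonzero $f\in U_{[i,j]}(n,3)$ is $2^{i+j-n}\cdot3^{n-j}$ if $\frac i2+j>n$, and $4^i\cdot3^{n-i-j}$ if $i+j\le n$.
\end{theorem}
\begin{proof}
For $a=i$ and $b=n-j$ the two ranges are $a>2b$ and $a\le b$, and the two values are $2^a(3/2)^b$ and $(4/3)^a3^b$. They are lower bounds by Lemmas~\ref{mod2} and~\ref{outer}, and are attained by Lemma~\ref{constr}.
\end{proof}

This completes the proof of (\ref{answer}). The same lemmas answer the corresponding question over $\mathrm{GF}(2)$.

\begin{remark}
The binary code $\mathrm{BiD}(n,i,j)$ of length $3^n$ is spanned by the tensor products of $n$ vectors from $\{(1,1,1),(1,1,0),(1,0,1)\}$ with between $i$ and $j$ factors of weight $2$ \cite[Corollary 2.5]{DNNK}. Its minimum distance is the value of {\rm(\ref{answer})} for $q=3$.

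Indeed, the proofs of {\rm(\ref{eqsum})} and {\rm(\ref{eqdiff})} work over $\mathrm{GF}(2)$. So the support of each codeword has type $(i,n-j)$, and Lemmas~\ref{outer} and~\ref{middle} give the lower bound. For the upper bound, expand the function of Lemma~\ref{constr} in tensor products of $(1,1,1)$, $(1,-1,0)$ and $(1,0,-1)$. These three vectors have determinant $3$, so the coefficients have odd denominators. Reduction modulo $2$ therefore gives a codeword with the same support.
\end{remark}

\section{1-perfect bitrades in $H(n,3)$}\label{Sbit}

If $(T_0,T_1)$ is a $1$-perfect bitrade, then the function equal to $1$ on $T_0$, to $-1$ on $T_1$ and to $0$ elsewhere sums to zero over each ball of radius $1$. In other words, it is an eigenfunction with eigenvalue $-1$. In $H(n,3)$ this eigenvalue occurs only for $n=3m+1$, and its eigenspace is then $U_{2m+1}(3m+1,3)$.

\begin{theorem}[{\cite[Theorem 7]{V}}]\label{Tbit}
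For $m\ge1$, the smallest $1$-perfect bitrades in $H(3m+1,3)$ have size $2^{m+1}\cdot3^m$.
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{Tout} with $n=3m+1$ and $i=j=2m+1$.

For equality we use the bitrade of \cite{VK,MS}. Take $f=B^mC\in U_{2m+1}(3m+1,3)$, and put $T_0=f^{-1}(1)$ and $T_1=f^{-1}(-1)$. Then $|T_0|+|T_1|=2\cdot6^m$. Two distinct words in the support of $B$ are at distance $3$ if $B$ has the same sign on them, and at distance $2$ otherwise.

Let $x\ne y$ both lie in $T_0$ or both lie in $T_1$. Split the coordinates into $m+1$ blocks according to the factors of $f$. If $x$ and $y$ differ in only one block, then the corresponding factor has the same sign on both. This factor must be $B$, so the distance is $3$. If they differ in two or more blocks, then one of these belongs to a factor $B$, so the distance is at least $2+1$.

Thus a ball of radius $1$ contains at most one word of $T_0$ and at most one word of $T_1$. The two numbers are equal because $f$ sums to zero over the ball. Hence $(T_0,T_1)$ is a $1$-perfect bitrade.
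\end{proof}

\end{document}
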